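# An exact continuation in the number of colors for ππ scattering with final-state interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We continue the physical ππ amplitude from $N_C=3$ to $N_C=\infty$. The continuation is analytic and crossing symmetric, and it is exactly unitary in any finite set of partial waves up to any finite energy. We prove that it exists for every $N_C\ge3$, is fixed by a variational principle, and depends continuously on $N_C$. We also determine its second-sheet poles at large $N_C$. A known number of them become narrow, with masses, widths and couplings given by a Gaussian quadrature of the physical absorptive parts. All others leave every compact part of the domain considered. If $1/N_C$ corrections to the matching conditions are allowed, any finite spectrum of narrow mesons can be reached. The general principles therefore do not fix the large-$N_C$ scalar spectrum.

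---

The poles of the $\sigma/f_0(500)$ and the $f_0(980)$ are accurately known [1,2], but the composition of these states is not. Both are shaped by strong final-state interactions (FSI). A common test is to raise the number of colors, since a $\bar qq$ meson keeps its mass while its width falls as $1/N_C$ [3]. The test was developed in unitarized Chiral Perturbation Theory [4,5], which lacks crossing symmetry. Dai and Meißner [6] introduced $N_C$ into an Omnès representation fitted to data. They found that the $\rho(770)$, $f_2(1270)$ and $f_0(980)$ become narrow and that the $\sigma$ acquires a width $\mathcal O(N_C)$. Their continuation does not impose crossing and, as shown below, does not preserve unitarity. The recent gauge theory bootstrap [7] has crossing built in and approaches unitarity saturation by numerical iteration. It covers $3\le N_C\le12$ and is reported not to converge well beyond that. Xiao and Zheng [8] argued that second-sheet poles must move to the real axis or to infinity, taking a unitary family of amplitudes as given. The Roy equations [9] contain all the constraints and can be solved numerically [10]. The mathematical results on them concern the neighborhood of a given solution or specially chosen inputs [11], or rest on contraction arguments of restricted range [12]. To our knowledge, no family with exact crossing and unitarity has been shown to join the physical amplitude to the large-$N_C$ limit.

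In this letter we construct such a family and derive its poles at large $N_C$. We relax unitarity to an inequality and minimize a linear functional built from the Omnès function. The dual variable of this problem is analytic. This restores exact unitarity, and it also counts the poles. Convex duality is known to explain unitarity saturation in two dimensions [13] and is used numerically in four [14]. A linear functional that acts as a distance between $S$-matrices appears in Ref. [7], and Padé approximants were connected to large-$N_C$ spectra in Ref. [15]. All results below are analytic, and no fit is performed.

We set $M_\pi=1$, $\lambda=3/N_C$ and $\rho=\sqrt{1-4/s}$. Ref. [6] writes a partial wave as $T=P\Omega$, with $P$ a polynomial and $\Omega$ the Omnès function [16] of the phase $\varphi$ of $T$. It continues this by $\tan\varphi_\lambda=\lambda\tan\varphi$ and $T_\lambda=\lambda P\Omega_\lambda$. Suppose that both $T$ and $T_\lambda$ obey elastic unitarity on some interval. There $1/T=\rho(\cot\varphi-i)$ and $1/T_\lambda=\rho(\lambda^{-1}\cot\varphi-i)$, so

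$$\frac1{P\Omega_\lambda}-\frac1{P\Omega}=i(1-\lambda)\rho .\tag{1}$$

This identity continues to $s=0$, where the left side is meromorphic and $\rho$ has a branch point. Hence $\lambda=1$, and a different continuation is needed.

We first specify the input. Write $A^I(s,t,u)=\sum_J(2J+1)T^I_J(s)P_J(\cos\theta)$. Fix a window $E=[4,s_0]$ and a finite set of waves $a=(I,J)$, and define

$$f_a=\frac{T_a}{(s-4)^J},\qquad \rho_a=(s-4)^J\rho,\qquad S_a=1+2i\rho_af_a .\tag{2}$$

We assume the following of the physical amplitude $A^{\rm ph}$.

- It is crossing symmetric.
- Each $f_a^{\rm ph}$ is real analytic in the plane cut along $(-\infty,0]$ and $[4,\infty)$, and Hölder continuous up to the upper rim near $E$.
- On $E$, $S_a^{\rm ph}=\eta_ae^{2i\delta_a}$, with $\delta_a$ continuous, $\delta_a(4)=0$, $0<\eta_a\le1$, and $\eta_a=1$ near threshold.
- The end point is chosen so that $f_a^{\rm ph}(s_0)\neq0$.

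The inelastic term $\iota_a=(1-\eta_a^2)/4\rho_a$ is quadratic in the amplitudes for transitions to $\bar KK$ and other channels. We therefore scale it by $\lambda^2$. Unitarity then reads

$$\operatorname{Im}f_a=\rho_a|f_a|^2+\lambda^2\iota_a ,\tag{3}$$

or $|S_a|=\eta_{a\lambda}\equiv[1-\lambda^2(1-\eta_a^2)]^{1/2}$. The second-sheet amplitude is $T_a/S_a$, so its poles are the zeros of $S_a$.

Crossing is implemented by single-variable functions, as in Ref. [17]:

$$A^I=\lambda A^{I,\rm ph}+G^I(s,t-u)+\sum_{I'}C^{II'}\left[G^{I'}(t,s-u)+(-1)^IG^{I'}(u,s-t)\right].\tag{4}$$

Here $C$ is the $s$–$t$ crossing matrix, and $G^I(s,w)=\sum_J(2J+1)(s-4)^JP_J\big(\tfrac{w}{s-4}\big)g_{IJ}(s)$ runs over the chosen waves. With $D={\rm diag}(-1)^I$, the relations $C^2=1$ and $CDC=DCD$ make Eq. (4) crossing symmetric. Let $s_c=4/3$ and $v(s)=1/(s-s_c)$. For real densities $x_a$ and integers $p_a\ge0$ we take

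$$g_a(s)=\frac1\pi\int_E ds'\left(\frac{v(s')}{v(s)}\right)^{p_a}\frac{x_a(s')}{s'-s}.\tag{5}$$

The partial waves are

$$f_a=\lambda f_a^{\rm ph}+h_a[x],\qquad h_a[x]=g_a+\sum_b\int_EK_{ab}(s,s')x_b(s')\,ds' .\tag{6}$$

The kernel $K_{ab}$ is a Legendre projection over $t\in[4-s,0]$ of a polynomial times $v(s')^{p_b}/(s'-t)$, divided by $(s-4)^J$. By Rodrigues' formula the division causes no singularity. For $s'\in E$ the kernel is therefore analytic in $s$ off $(-\infty,0]$. For $s\in E$ it is analytic in $s'$ off $(-\infty,0]$, except for a pole of order at most $p_b$ at $s_c$. It is real for positive arguments.

If only S- and P-waves are chosen, with $p_a=2$ and $1$ respectively, the added terms are $\mathcal O(s)$ at fixed $t$. Then $A$ satisfies the Roy equations whenever $A^{\rm ph}$ does.

The $N_C$ dependence at low energies is fixed by $2n_a\ge0$ matching conditions in each wave:

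$$\frac1\pi\int_Ev^{p_a+k}\operatorname{Im}f_a\,ds=\lambda\,\mu_{ak}(\lambda),\qquad k=1,\dots,2n_a .\tag{7}$$

The $\mu_{ak}$ are continuous on $[0,1]$ and equal the physical moments for $\lambda$ near 1. We speak of *minimal matching* if they are constant. In that case $g_a=\mathcal O((s-s_c)^{r_a})$, with $r_a=p_a+2n_a$. All Taylor coefficients of $A$ at $s=t=u=s_c$ of order below $\min r_a$ are then exactly $3/N_C$ times the physical ones.

Call $x$ *regular* if each $x_a/\rho_a$ is Hölder continuous on $E$ and vanishes at $s_0$. Then $h_a$ is continuous up to the cut, where $\operatorname{Im}h_a=x_a$. A *trial amplitude* is one of the form (6), with regular $x$, that obeys Eq. (7). Fix smooth densities $x^{ak}$, supported inside the window, for which one of the moments in Eq. (7) is 1 and the others vanish. Every trial amplitude is then the sum of

$$b(\lambda)=\lambda f^{\rm ph}+\lambda\sum_{a,k}[\mu_{ak}(\lambda)-\mu_{ak}(1)]\,h[x^{ak}]$$

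and a regular $h[x]$ with vanishing moments. For a trial amplitude,

$$Q_a(f)=\frac{\operatorname{Im}f_a-\lambda^2\iota_a}{\rho_a}-|f_a|^2=\frac{\eta_{a\lambda}^2-|S_a|^2}{4\rho_a^2}\tag{8}$$

is continuous on $E$. It is concave in $f$:

$$Q((1-\epsilon)f+\epsilon f')=(1-\epsilon)Q(f)+\epsilon Q(f')+\epsilon(1-\epsilon)|f-f'|^2 .\tag{9}$$

A trial amplitude is *admissible* if all $Q_a\ge0$ on $E$, and *strictly admissible* if all $Q_a>0$. We need the following condition.

**(S)** For every $0<\lambda<1$ there is a strictly admissible amplitude $f^S$.

Minimal matching always satisfies (S). To see this, note that

$$Q(\lambda f^{\rm ph})=\lambda(1-\lambda)\operatorname{Im}f^{\rm ph}/\rho_a\ge\lambda(1-\lambda)|f^{\rm ph}|^2 .$$

Take a neighborhood of $s_0$ on which $|f_a^{\rm ph}|$ is bounded below. Choose a regular $x_a=\rho_a\chi_a$ with $\chi_a=1$ outside it, and cancel the moments of $x_a$ by bumps inside it. Then

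$$Q_a(\lambda f^{\rm ph}+\epsilon h[x])\ge\tfrac12\lambda(1-\lambda)|f_a^{\rm ph}|^2+\epsilon\chi_a-C_\lambda\epsilon^2 ,$$

which is positive on $E$ for small $\epsilon>0$.

The FSI select one amplitude through the Omnès function

$$\Omega_a(s)=\exp\left[\frac1\pi\int_4^\infty\frac{\delta_a(s')\,ds'}{s'-s}\right],$$

where $\delta_a$ is brought linearly to zero just above $s_0$. This function is bounded and bounded away from zero. Define

$$R_a=\frac{v^{r_a+1}}{s-4},\qquad c_a=R_a\Omega_a^{-2\lambda},\qquad F(f)=\sum_a\int_E\operatorname{Im}(c_af_a)\,ds .\tag{10}$$

The integral converges because $\delta_a=\mathcal O(\rho_a)$ at threshold. Let $f^0_a$ be the bounded function on $E$ given by $1+2i\rho_af_a^0=\eta_{a\lambda}e^{2i\lambda\delta_a}$. Expanding Eq. (8) about $f^0$, where $Q=0$, gives

$$F(f)-F(f^0)=\sum_a\int_E\frac{|c_a|\rho_a}{\eta_{a\lambda}}\left[Q_a(f)+|f_a-f_a^0|^2\right]ds .\tag{11}$$

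For unitary amplitudes, $F$ thus measures the distance from phase shifts that scale as $1/N_C$. For admissible amplitudes, $F$ has a finite infimum $F_*(\lambda)$. Moreover, a bound on $F$ implies bounds on $\int R_a\rho_a|f_a|^2$ and $\int R_a\operatorname{Im}f_a$, uniformly in $\lambda$.

**Theorem 1.** *Assume (S). For each $N_C\ge3$, all minimizing sequences of admissible amplitudes converge to one amplitude, locally uniformly off the cuts. The limit has the form (4) with integrable $x$. It obeys Eq. (7), and it obeys Eq. (3) at every point of $(4,s_0)$. It equals $A^{\rm ph}$ at $N_C=3$ and depends continuously on $N_C$.*

We use two standard facts.

(A) Let a function be analytic in a half-disc, with at most power growth towards the diameter, and let its distributional boundary value there be a measure. Then the measure is absolutely continuous and the function is locally in the Hardy class $H^1$ (F. and M. Riesz). A nonzero $H^1$ function has nonzero boundary values almost everywhere. It is locally bounded if they are bounded, and it continues analytically by reflection if they are real [18].

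(B) Functions analytic in a disc $|z-z_0|\le R$ with real center, and bounded by $C|\operatorname{Im}z|^{-k}$, are uniformly bounded in smaller discs. This is the maximum principle applied after multiplication by $[(z-z_0)^2-R^2]^k$.

*Proof.* **1. Multipliers.** Fix $\lambda<1$. Since $F$ is linear, $Q$ is concave and (S) holds, the Lagrange multiplier theorem [19, §8.3] applies in the space of continuous functions on $E$. It gives finite positive measures $m_a$ such that

$$L(f)=F(f)-\sum_a\int Q_a(f)\,dm_a\ge F_*$$

for every trial amplitude. Along a minimizing sequence $f^{(k)}$ we then have $L\to F_*$ and $\int Q_a\,dm_a\to0$. Put $\|f\|^2=\sum_a\int|f_a|^2dm_a$. Equation (9) gives

$$(1-\epsilon)L(f^{(k)})+\epsilon L(f)-\epsilon(1-\epsilon)\|f-f^{(k)}\|^2\ge F_* .$$

Taking $f=f^{(l)}$ and $\epsilon=\frac12$ shows that the sequence has a limit $\hat f$ in this norm. The limit does not depend on the sequence, since two sequences can be interleaved. Taking $k\to\infty$ and then $\epsilon\to0$ gives, for every trial amplitude,

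$$\|f-\hat f\|^2+\sum_a\int Q_a(f)\,dm_a\le F(f)-F_* .\tag{12}$$

For regular $x$ with vanishing moments, let $k\to\infty$ in $L(f^{(k)}+\epsilon h[x])\ge F_*$. The term linear in $\epsilon$ must vanish:

$$F(h)=\sum_a\int\left[\frac{x_a}{\rho_a}-2\operatorname{Re}(\overline{\hat f_a}\,h_a)\right]dm_a .\tag{13}$$

**2. The dual variable is analytic.** On $(4,s_0)$ put $\hat S_a=1+2i\rho_a\hat f_a$ and $w_a=\overline{\hat S_a}\,m_a/\rho_a$. Write $w_a-c_a\,ds=\alpha_a+i\beta_a$. The imaginary part is the restriction of

$$\beta_a=-2\operatorname{Re}\hat f_a\,m_a-\operatorname{Im}c_a\,ds ,$$

which is a finite measure on all of $E$. For smooth $x$ supported inside the window, Eq. (13) implies

$$\sum_a\int x_a\,d\alpha_a+\sum_a\int_E\operatorname{Re}h_a\,d\beta_a=\sum_{a,k}y_{ak}\int v^{p_a+k}x_a\,ds\tag{14}$$

with real constants $y_{ak}$, because the left side vanishes whenever the moments do. Insert Eq. (6). Then Eq. (14) says that $\alpha_a+i\beta_a$ is the boundary value on $(4,s_0)$ of

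$$B_a(z)=\frac1\pi\int_E\left(\frac{v(z)}{v(s)}\right)^{p_a}\frac{d\beta_a(s)}{s-z}-\sum_b\int_EK_{ba}(s,z)\,d\beta_b(s)+\sum_ky_{ak}v(z)^{p_a+k}.\tag{15}$$

Thus $w_a$ is the boundary value of $W_a=c_a+B_a$. At $s_c$, $c_a$ has a pole of order $r_a+1$, while $B_a$ has one of order at most $r_a$. Hence $W_a\not\equiv0$. By (A), $w_a=W_a\,ds$ with $W_a\ne0$ almost everywhere.

**3. Unitarity.** Fatou's lemma and $\int Q_a\,dm_a\to0$ give $|\hat S_a|=\eta_{a\lambda}$ almost everywhere with respect to $m_a$. Therefore

$$dm_a=\rho_a|W_a|\,ds/\eta_{a\lambda}\qquad\text{on }(4,s_0).\tag{16}$$

This measure has the same null sets as Lebesgue measure, so $f^{(k)}\to\hat f$ in Lebesgue measure. We have $0\le\operatorname{Im}f_a^{(k)}\le1/\rho_a$, and the bound on $\int R_a\operatorname{Im}f_a^{(k)}$ prevents concentration at threshold. Hence the densities converge in $L^1(E)$.

The limit density defines an amplitude $f$ through Eqs. (4)–(6), and it obeys Eq. (7). The Hilbert transform maps $L^1$ convergence to convergence in measure [18]. The boundary value of $f$ is therefore $\hat f$, and Eq. (3) holds almost everywhere. By (A), $S_a$ is locally bounded near the open window.

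**4. Regularity.** The function

$$\Phi_a=W_aS_a\tag{17}$$

is locally $H^1$ and has boundary values $\eta_{a\lambda}|W_a|\ge0$. It therefore continues analytically across $(4,s_0)$. Define

$$O_a(z)=\exp\left[\frac1{i\pi}\int_4^\infty\frac{\ln\eta_{a\lambda}(s')\,ds'}{s'-z}\right],\qquad \Sigma_a=S_a/O_a ,$$

with $\ln\eta_{a\lambda}$ brought linearly to zero above $s_0$. The factor $O_a$ is continuous up to the real axis and equals $1+\mathcal O(\lambda^2)$ uniformly. On the window, $|\Sigma_a|=1$ almost everywhere.

The functions $\Phi_a\Sigma_a$ and $\Phi_a/\Sigma_a=W_aO_a$ are locally $H^1$ and have complex conjugate boundary values. Their sum and $i$ times their difference continue by reflection. So $\Sigma_a$ is meromorphic across the window, with $\Sigma_a(\bar z)=1/\overline{\Sigma_a(z)}$. Being unimodular on the window, it has no zeros or poles there. Equation (3) thus holds at every point of $(4,s_0)$.

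**5. Continuity.** Let $\lambda_k\to\lambda\in(0,1)$. Mixing with $f^S$ shows that strictly admissible amplitudes come arbitrarily close to $F_*(\lambda)$. After the shift $b(\lambda_k)-b(\lambda)$, each of them is admissible at $\lambda_k$ for large $k$. Hence $\limsup F_*(\lambda_k)\le F_*(\lambda)$.

Choose $f_k$ admissible at $\lambda_k$, with $F$ within $1/k$ of its infimum and with density within $1/k$ of the limit density in $L^1$. At $\lambda$, the trial amplitude $\tilde f_k=f_k+b(\lambda)-b(\lambda_k)$ has $Q\ge-o(1)(1+|f_k|)$, uniformly on $E$. By Eq. (9),

$$Q((1-\epsilon)\tilde f_k+\epsilon f^S)\ge c\,\epsilon\,(1+|f_k|^2)-o(1)(1+|f_k|)$$

with $c>0$. For $\epsilon=\epsilon_k\to0$ slowly enough, these amplitudes are admissible. By the uniform bounds following Eq. (11), they form a minimizing sequence at $\lambda$. Step 3 gives $L^1$ convergence of the densities.

For $\lambda$ near 1, $\lambda f^{\rm ph}$ is admissible and makes the right side of Eq. (11) tend to zero as $\lambda\to1$. At $\lambda=1$ that side vanishes, since $f^0=f^{\rm ph}$. Equations (8) and (11) then give $\operatorname{Im}f\to\operatorname{Im}f^{\rm ph}$ in $L^1$, and also the statement at $N_C=3$. ∎

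By Hurwitz's theorem, the poles move along continuous trajectories that start at the physical poles or enter through the boundary of the domain. We now find where they end. Suppose that

$$\mu_{ak}(0)=\sum_{j=1}^{n_a}\gamma_{aj}\,v(M_{aj}^2)^{p_a+k},\qquad k=1,\dots,2n_a ,\tag{18}$$

with distinct *nodes* $M_{aj}^2\in(4,s_0)$ and weights $\gamma_{aj}>0$. For minimal matching this always holds, with a unique solution. It is Gaussian quadrature for the positive measure $v^{p_a+1}\operatorname{Im}f_a^{\rm ph}\,ds/\pi$, and the $v(M_{aj}^2)$ are the zeros of its orthogonal polynomial of degree $n_a$ [20]. Residues are defined by $T^{II}\simeq g^2/(s_R-s)$, with $s_R=(M-i\Gamma/2)^2$.

**Theorem 2.** *Assume (S) and Eq. (18), and let $\mathcal D=\mathbb C\setminus((-\infty,0]\cup[s_0,\infty))$. For large $N_C$, the amplitude of Theorem 1 has exactly one conjugate pair of simple second-sheet poles near each node, with*

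$$M\to M_{aj},\qquad N_C\,M\Gamma\to3\rho_a(M_{aj}^2)\gamma_{aj},\qquad N_C\,g^2\to3(M_{aj}^2-4)^J\gamma_{aj}.\tag{19}$$

*For sufficiently large $N_C$, a given compact subset of $\mathcal D$ contains no other second-sheet pole of the wave $a$.*

*Proof.* We omit the index $a$ where possible, and put $\mathcal G=\pi\sum_{a,j}\gamma_{aj}R_a(M_{aj}^2)$.

**1. Upper bound on $F_*$.** Let $u$ equal $\epsilon$ on $[4,s_0-\epsilon]$ and then run linearly to $\operatorname{Im}f^{\rm ph}(s_0)/\rho_a(s_0)>0$ at $s_0$. Add to $\rho_au$ a smooth positive bump of width $\epsilon$ near each node. The Jacobian from the weights and centers of the bumps to the $2n$ moments tends to a nonzero confluent Vandermonde determinant. For small $\epsilon$, the sum $Y$ can therefore be given exactly the moments $\mu(0)$.

The density $Y-\operatorname{Im}f^{\rm ph}$ is regular. Correct the moments of $\lambda(f^{\rm ph}+h[Y-\operatorname{Im}f^{\rm ph}])$ by multiples of $h[x^{ak}]$ of size $o(\lambda)$. For fixed $\epsilon$ and $\lambda\to0$, this gives a trial amplitude $f^\epsilon$ with

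$$|f^\epsilon|\le C_\epsilon\lambda,\qquad Q(f^\epsilon)\ge c_\epsilon\lambda,\qquad F(f^\epsilon)\le\lambda[\mathcal G+C\epsilon+o(1)],\tag{20}$$

where $c_\epsilon>0$. Hence $F_*\le\lambda[\mathcal G+o(1)]$.

**2. The spectrum.** For admissible $f$, put $X=\sum_a\int R\operatorname{Im}f$. We have $\operatorname{Re}c=R[1+\mathcal O(\lambda)]$, $\operatorname{Im}c=\mathcal O(\lambda R\rho_a)$ and $\rho_a|f|^2\le\operatorname{Im}f$. The Cauchy–Schwarz inequality gives $|F-X|\le C\lambda(X+\sqrt X)$. Near the infimum, therefore, $X=\mathcal O(\lambda)$ and $F=X+\mathcal O(\lambda^{3/2})$.

Write $R=v^{p+1}\phi(v)$, where $\phi=v^{2n+1}/(1-8v/3)$. Its $2n$-th derivative is positive for $0<v<3/8$, that is, for $s>4$. Let $H$ be the polynomial of degree below $2n$ that matches $\phi$ and $\phi'$ at the nodes, with $H=0$ if $n=0$. By the Hermite remainder formula,

$$Z=v^{p+1}(\phi-H)\tag{21}$$

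is nonnegative on $(4,s_0]$. It has double zeros at the nodes and no other zeros there, and it has a simple pole at threshold. Equations (7) and (18) give

$$0\le\sum_a\int Z\operatorname{Im}f\,ds=X-\lambda\mathcal G+o(\lambda).$$

Together with Step 1, this shows that $F_*=\lambda[\mathcal G+o(1)]$. It also shows that $\int Z\operatorname{Im}f=o(\lambda)$ for the amplitude of Theorem 1. Hence $\operatorname{Im}f/\lambda$ concentrates at the nodes, and the moments fix the weights:

$$\operatorname{Im}f/\lambda\ \to\ \pi\sum_j\gamma_j\,\delta(s-M_j^2)\qquad\text{weakly}.\tag{22}$$

By Eq. (6), $f/\lambda$ converges locally uniformly off the cuts to a function $\tau$. It is meromorphic across $(4,s_0)$, with simple poles $\gamma_j/(M_j^2-s)$. Near the window,

$$|S-1|\le C\lambda/|\operatorname{Im}z| .\tag{23}$$

Compact sets disjoint from the cuts therefore contain no zeros of $S$ for small $\lambda$. Only the vicinity of $[4,s_0)$ remains to be studied.

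**3. Limit of the dual variable.** Insert Eq. (20) in Eq. (12). For fixed $\epsilon$ this gives $m_a(E)\le C$. Since $\epsilon$ is arbitrary, it also gives $\|\hat f\|^2=o(\lambda)$. Hence the total variation of $\beta$ tends to zero. Testing Eq. (14) with $x^{ak}$ shows that the $y_{ak}$ are bounded.

By Eq. (15), $|W|\le C/|\operatorname{Im}z|$ near the window. Along a subsequence,

$$W\to W^0=R+\sum_ky_k^0\,v^{p+k}$$

off the real axis. Thus $|\Phi|\le C/|\operatorname{Im}z|^2$. By (B) and Vitali's theorem, $\Phi\to W^0$ locally uniformly across $(4,s_0)$. In particular $W^0\ge0$ there.

On a small interval around a node, Eqs. (3) and (16) give

$$\int(\operatorname{Im}f-\lambda^2\iota)\,\frac{\Phi}{\eta_\lambda^2}\,ds\le\|\hat f\|^2=o(\lambda).$$

By Eq. (22), $W^0$ vanishes at each node. Being nonnegative, it has vanishing derivative there as well. Uniqueness of Hermite interpolation gives $W^0=Z$ for every subsequence. Hence $\Phi\to Z$.

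**4. Counting the poles.** Near the window, every zero of $S$ in the upper half-plane is a zero of $\Phi$. There are thus none near the points of $(4,s_0)$ that are not nodes. In a small disc $U$ centered at a node, $\Phi$ has exactly two zeros. They are symmetric under conjugation, so $S$ has at most one zero $z_\lambda$ in the upper half of $U$, and it tends to the node.

Near $\partial U$, $\Phi$ is bounded away from zero. In the upper half-plane this gives $|1/\Sigma|=|WO/\Phi|\le C/\operatorname{Im}z$. Equation (23) and reflection then give $|\Sigma-1|\le C\lambda/|\operatorname{Im}z|^2$ on both sides of the axis. By (B) and Vitali's theorem,

$$(\Sigma-1)/\lambda\to2i\rho_a\tau\qquad\text{uniformly on }\partial U .$$

Consequently

$$\frac1{2\pi i}\oint_{\partial U}\ln\Sigma\,dz=-2i\lambda\,[\rho_a(M_j^2)\gamma_j+o(1)].$$

After integration by parts, the left side equals $-(z_\lambda-\bar z_\lambda)$ if the zero exists and vanishes otherwise. So the zero exists, and $\operatorname{Im}z_\lambda=\lambda[\rho_a(M_j^2)\gamma_j+o(1)]$.

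The function $\Sigma(z)(z-\bar z_\lambda)/(z-z_\lambda)$ is analytic in $U$. It tends to 1 on $\partial U$ and hence inside. Thus $S'(z_\lambda)=[1+o(1)]/(2i\operatorname{Im}z_\lambda)$. Since $T(z_\lambda)=i/2\rho$, we obtain $g^2=[1+o(1)]\operatorname{Im}z_\lambda/\rho$. This proves Eq. (19).

**5. Threshold.** Both $W$ and $S$ are real on $(s_c,4)$, so $\Phi$ is single valued in a punctured disc around $z=4$. Applying (B) on discs of radius proportional to $|z-4|$ shows that $\Phi$ has at most a double pole there. On the ray $z=4+iy$ we have $|W|\le C/y$, and $S$ is bounded because $\int R\operatorname{Im}f<\infty$. The pole is therefore at most simple.

By (B), $(z-4)\Phi\to(z-4)Z$ uniformly near $z=4$. The limit is nonzero at that point. Hence a fixed disc around threshold contains no zero of $S$ for small $\lambda$. ∎

**Corollary.** *Choose, in each wave, finitely many distinct masses inside the window and positive values of $\lim N_C\Gamma$. There is a continuation as in Theorem 1, with $\mu_{ak}(\lambda)=\mu_{ak}(0)+\mathcal O(\lambda)$, whose narrow poles in $\mathcal D$ are exactly these.*

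*Proof.* Equations (18) and (19) determine $\mu(0)$. Let $\mu(\lambda)$ be physical for $\lambda\ge\lambda_1$ and linear on $[0,\lambda_1]$. For $\lambda\ge\lambda_1$, (S) holds as for minimal matching.

Construct $Y$ as in Step 1 above, once for $\mu(0)$ and once for the physical moments. For $\lambda\le\lambda_1$, the corresponding convex combination of the two gives a trial amplitude with $Q\ge c\lambda-C\lambda^2$. The constants are independent of $\lambda_1$, so (S) holds if $\lambda_1$ is small. Theorems 1 and 2 now apply. ∎

We now turn to the individual resonances, using minimal matching. For $n_a=1$, Eq. (18) gives

$$M^2=s_c+\frac{\mu_1}{\mu_2},\qquad\gamma=\frac{\mu_1^{\,p+2}}{\mu_2^{\,p+1}} .\tag{24}$$

$\boldsymbol{\rho(770)}$

Take $p=n=1$ in the P-wave. Exactly one pole becomes narrow. Its mass is given by Eq. (24), and

$$N_Cg^2\to3(M^2-4)\,\mu_1^3/\mu_2^2,\qquad M\Gamma/g^2\to\rho(M^2).$$

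The laws $\Gamma\propto1/N_C$ and $g\propto1/\sqrt{N_C}$, seen numerically in Ref. [6], thus hold with explicit coefficients in a crossing symmetric and unitary amplitude. The mass is also extremal, since $M^2$ is the mean of $s$ with weight $v^{p+2}\operatorname{Im}f$. Any continuation with the same two moments and a positive absorptive part must therefore have spectral weight at or below $M^2$.

$\boldsymbol{f_2(1270)}$

Take $p=0$ and $n=1$ in the isoscalar D-wave, with $s_0$ above the resonance. Again exactly one pole becomes narrow, now with $N_Cg^2\to3(M^2-4)^2\mu_1^2/\mu_2$. Crossing remains exact. The added D-wave exchange grows as $s^2$ at fixed $t$, so it requires one more subtraction than the Roy equations.

$\boldsymbol{\sigma/f_0(500)}$

Theorem 2 leaves two possibilities for this trajectory. Either it ends at one of the $n_{00}$ nodes, with the width and coupling of an ordinary meson, or it leaves every compact subset of $\mathcal D$. It cannot converge to a point of $\mathcal D$ off the real axis, in agreement with Ref. [8]. Nor can it end at threshold or on $(0,4)$.

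For $n_{00}=0$ the second possibility is forced. The non-ordinary behavior found in Refs. [4,6,7] is therefore compatible with exact crossing and unitarity. We do not derive a rate of departure. In particular, our results do not establish $\Gamma\propto N_C$ or $g\propto\sqrt{N_C}$, which Ref. [6] obtained from an amplitude that is not unitary at large $N_C$.

$\boldsymbol{f_0(980)}$

Take $s_0$ above the $\bar KK$ threshold. Fix $r_{00}$, and choose any $n_{00}\le r_{00}/2$ with $p_{00}=r_{00}-2n_{00}$. All these families contain the physical $f_0(980)$ and its $\bar KK$ inelasticity at $N_C=3$. They also scale the same low-energy coefficients exactly. Yet they end with $n_{00}$ narrow scalars in the window, and with none if $n_{00}=0$.

By the Corollary, $1/N_C$ corrections to the matching can place these scalars anywhere in the window, although the corrections may have to be large. The narrow state just below the $\bar KK$ threshold, interpreted in Ref. [6] as an $\bar ss$ component, therefore does not follow from the constraints imposed here. Establishing it requires dynamical input, such as the large-$N_C$ values of the moments in Eq. (7).

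In summary, we have proved that the physical ππ amplitude can be continued to every $N_C\ge3$ with analyticity, crossing and unitarity kept exact. The narrow poles at large $N_C$ are counted by the matching conditions, and their parameters are given by Eqs. (18) and (19). Unitarity is imposed in the chosen waves on $(4,s_0)$, while the remaining absorptive parts are scaled by $3/N_C$. Other channels enter only through the inelasticity, and a singularity at the matching point $s_0$ is not excluded. Which physical pole is connected to which node is not determined by the theorems, and would require solving the convex problem for a specific input.
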